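# A Lagrangian filling for every seed of finite or affine type, by surgery at sinks and sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** An, Bae and Lee proved that a Legendrian link of type $ADE$ or $\widetilde D\widetilde E$ has at least as many embedded exact Lagrangian fillings as its cluster algebra has seeds. We give a short proof that treats all these links at once. Disk surgery at a sink or source leaves the configuration of the other disks unchanged. If disks may be thrown away along the way, such surgeries reach every seed.

## 1. Introduction

Let $\beta$ be a positive braid word and $\Lambda_\beta$ its Legendrian rainbow closure. A *brick* of $\beta$ is a pair of consecutive occurrences of one generator. The *brick quiver* $Q_\beta$ has the bricks as vertices. Two bricks are joined by one arrow if they share a letter, or if they belong to adjacent generators and interlace. The directions of these arrows will not matter.

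The links of finite or affine type in [ABL] are the $\Lambda_\beta$ for the words
$$\sigma_1^{m+1},\qquad \sigma_2\sigma_1^a\sigma_2^{b-1}\sigma_1^c\quad(\tfrac1a+\tfrac1b+\tfrac1c\ge1),\qquad \sigma_3\sigma_2^2\sigma_3\sigma_2^{m-4}\sigma_1\sigma_2^2\sigma_1\quad(m\ge4).$$
Their brick quivers are orientations of, respectively, $A_m$, the tree with three arms of lengths $a-1,b-1,c-1$, and $\widetilde D_m$. These are all the diagrams of type $A,D,E,\widetilde D,\widetilde E$.

A *filling* means an oriented, embedded, exact Lagrangian filling in $(\mathbb R^4,\omega=d\lambda)$.

**Theorem.** *Suppose $Q_\beta$ is an orientation of a diagram of type $A,D,E,\widetilde D$ or $\widetilde E$. Then every seed of its cluster algebra is realized by a filling of $\Lambda_\beta$. Fillings realizing different seeds are not exact Lagrangian isotopic relative to the boundary. In particular, $\Lambda_\beta$ has at least as many isotopy classes of fillings as there are seeds.*

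This contains the main theorem of [ABL], their Theorem 1.1. The word "realized" has its usual meaning, recalled in §4.

### Previous results

Casals [Cas] conjectured that fillings and seeds are equinumerous in type $ADE$. The lower bound is due to [EHK, Pan, STWZ] in type $A$, to Hughes [Hug] in type $D$, and to An, Bae and Lee in the generality above. Casals and Gao [CG] later realized every seed for every positive braid. Theirs is the most general result I know of.

The difficulty is iteration. One Lagrangian disk surgery performs one mutation. But it can create crossings of opposite signs between the boundaries of the other disks. Further surgeries then produce immersed curves, along which one cannot operate [STW].

An, Bae and Lee overcome this with Legendrian weaves. They compute the Coxeter mutation diagrammatically for each family, and then cut the diagrams into smaller ones, case by case. Casals and Gao attach a potential to each curve configuration. They show that it is compatible with planar moves and with mutation, and prove that it is rigid, so that unwanted crossings can always be removed.

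### What is new

The statement is known; the proof is new. We arrange that unwanted crossings are never created. There are two steps.

1. If all other curves cross $\partial D_k$ with the same sign, then surgery on $D_k$ carries the filling and all the other disks along by one explicit Hamiltonian flow in a local model (§2).
2. Every seed can be reached by mutating at sinks and sources, provided vertices may be discarded along the way (§3).

We need no weave calculus, no potentials of curve configurations, no removal of bigons, and no case analysis over the diagrams.

Both steps have antecedents. Step 1 is the simplest case of the skeletal surgery of Shende, Treumann and Williams [STW]. Step 2 is known in the language of sortable elements and doubled Cambrian fans [RS, Qiu, RSW], and our algorithm is modelled on Reading's Coxeter sorting. Alternating Coxeter mutations with the deletion of a vertex is also the inductive scheme of [ABL]. The new observation is that step 1 is all the geometry this scheme needs. We prove both steps directly.

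We quote the standard properties of $g$-vectors (§3) and the standard dictionary between fillings and seeds (§4). The dictionary describes the initial filling and the effect of a single surgery. It says nothing about whether surgeries can be iterated.

**Notation.** Put $[x]_+=\max(x,0)$. In a quiver, $b_{ij}$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$.

## 2. Surgery at a sink or source

A *compressing disk* for a filling $L$ is an embedded Lagrangian disk $D$ with $D\cap L=\partial D=:\gamma$ and $TD\cap TL=T\gamma$ along $\gamma$. If $v$ is an inward vector of $D$ along $\gamma$, the covector $\omega(v,\cdot)|_{TL}$ is nonzero and has kernel $T\gamma$. We orient $\gamma$ so that a vector $u\in TL$ satisfies
$$(\dot\gamma,u)\text{ is a positive basis of }TL\iff\omega(v,u)>0. \tag{1}$$

A *disk system* is a finite family $(D_j)_{j\in J}$ of compressing disks with disjoint interiors and pairwise transverse boundaries $\gamma_j$. Its *quiver* has one arrow $i\to j$ for each crossing that contributes $+1$ to $\gamma_i\cdot\gamma_j$. The $\gamma_j$ need not span $H_1(L)$.

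### The local model

On $\mathbb C^2$ put $p=\frac12(|z_1|^2-|z_2|^2)$. Parametrize the half-space $\{p\ge0\}$ by
$$\Psi:S^1\times[0,\infty)\times\mathbb C\to\mathbb C^2,\qquad \Psi(\theta,p,w)=\Big(\sqrt{2p+|w|^2}\,e^{i\theta},\ we^{-i\theta}\Big).$$
This map collapses the circle $\{p=0,\ w=0\}$ to the origin, and is a diffeomorphism elsewhere. With $w=x+iy$, the radial Liouville form and the symplectic form become
$$\lambda_0=p\,d\theta+\tfrac12(x\,dy-y\,dx),\qquad \omega=dp\wedge d\theta+dx\wedge dy. \tag{2}$$
So away from the origin the half-space is a symplectic product.

For a path $c\subset\mathbb C$, let $S(c)=\Psi(S^1\times\{0\}\times c)$, which is Lagrangian by (2). Let $\ell$ be the line $\{x=1\}$. Then $S(\ell)$ is a cylinder, and $S([0,1])=\{(z,\bar z):|z|\le1\}$ is a compressing disk for it.

By the Weinstein neighbourhood theorem for clean intersections, any compressing disk $D$ has a neighbourhood $W$ in which $(L,D)$ is symplectically identified with $(S(\ell),S([0,1]))$; see [Yau] and [PT, §4]. Indeed, near the disk, both pairs are modelled on the conormal bundle of the unit circle in $T^*\mathbb R^2$ together with the unit disk in the zero section. We take $W$ simply connected.

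Define $\sigma=\pm1$ by requiring that $\partial_\theta$ orient the boundary circle as $\sigma\gamma$. The symplectomorphism $(z_1,z_2)\mapsto(z_2,z_1)$ preserves the model and reverses $\partial_\theta$. So we may choose $\sigma$ as we please.

### Disk surgery

Choose a convex open set $U\supset[0,1]$ in $\mathbb C$ and $\varepsilon>0$ such that
$$\Omega:=\Psi(S^1\times[0,\varepsilon)\times U)\subset W.$$
Pick a real number $a>1$ in $U$. By cutting off a linear function, choose $h\in C_c^\infty(U)$ whose time-one Hamiltonian flow $\varphi$ equals $w\mapsto w-a$ near $a$. Since $\varphi(a)=0$, the path $\varphi(\ell)$ avoids $0$ and passes it on the opposite side from $\ell$.

Let $\chi(p)$ equal $1$ near $0$ and have compact support in $[0,\varepsilon)$. Let $\Phi$ be the time-one flow of the Hamiltonian
$$\chi(p)\,h(w)$$
on $S^1\times[0,\varepsilon)\times U$. It is compactly supported and preserves $p$. For small $p$ it is $(\theta,p,w)\mapsto(\theta,p,\varphi(w))$.

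The map $\Phi$ is not a symplectomorphism of $\mathbb R^4$: it is defined only for $p\ge0$, and it moves the collapsed circle. But it can be applied to any set $K\subset\mathbb R^4$ satisfying
$$K\cap W\subset S(\ell)\cup\{p>0\}, \tag{3}$$
because neither $\ell$ nor $\varphi(\ell)$ contains $0$. Extended by the identity outside $\Omega$, it is injective on $K$. Near each point of $K$ it is the restriction of a local symplectomorphism.

Take $K=L$, and put $L'=\Phi(L)$ and $F=\Phi|_L$. Orient $L'$ by $F$. Thus $L'$ is obtained by replacing $S(\ell)$ with $S(\varphi(\ell))$. This is the usual *Lagrangian disk surgery* on $D$ [Yau, PT].

The surface $L'$ is exact. Indeed, $\Phi^*\lambda_0-\lambda_0=dG$ with $G$ compactly supported, and $\lambda-\lambda_0=df$ on $W$. Hence
$$F^*\lambda-\lambda|_L=d(G+f\circ F-f),$$
and the function on the right has compact support in $L\cap W$. So $L'$ is a filling of the same link.

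Finally, put
$$D'=S(\varphi([1,a])).$$
The arc $\varphi([1,a])$ leaves $\varphi(\ell)$ transversally, never returns to it, and ends at $0$ along a straight segment. So $D'$ is a smooth compressing disk for $L'$. Its inward vector is $\Phi_*\partial_x$, while that of $D$ is $-\partial_x$. By (1), $\partial D'=-F(\gamma)$.

**Lemma 1.** *Let $(D_j)_{j\in J}$ be a disk system on $L$, and let $k$ be a sink or source of its quiver. Perform surgery on $D_k$ in a sufficiently small $W$, with $\sigma=1$ for a sink and $\sigma=-1$ for a source. Then $L'$ has a disk system $(D'_j)_{j\in J}$ with*
$$\partial D'_k=-F(\gamma_k),\qquad \partial D'_j=F(\gamma_j)\quad(j\ne k).$$
*Its quiver is the old one with the arrows at $k$ reversed.*

*Proof.* Let $q$ be a crossing of $\gamma_j$ with $\gamma_k$, and let $v$ be an inward vector of $D_j$ at $q$. By the choice of $\sigma$, the basis $(\dot\gamma_j,\partial_\theta)$ is positive. Then (1) and (2) give
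$$dp(v)=\omega(v,\partial_\theta)>0.$$
Since $p$ vanishes on $L\cap W$, it is positive on the interior of $D_j$ near $q$.

The disk $D_j$ meets $D_k$ only at such crossings. By compactness, after shrinking $W$, the set $K=L\cup\bigcup_{j\ne k}D_j$ satisfies (3). So the disks $D'_j=\Phi(D_j)$, for $j\neq k$, form a disk system on $L'$ with oriented boundaries $F(\gamma_j)$.

Inside $\Omega$ their interiors lie in $\{p>0\}$. They therefore miss the disk $D'_k:=D'$, which lies in $\Omega\cap\{p=0\}$. ∎

## 3. Reaching every seed

Consider a cluster algebra with mutable vertices $1,\dots,n$. Write $Q_s$ for the mutable part of the quiver of a seed $s$. Seeds are counted up to relabelling, and a seed is determined by its cluster [GSV]. Mutation at $k$ negates row and column $k$ of the exchange matrix. On the other entries it acts by
$$b'_{ij}=b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+. \tag{4}$$

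Fix a target seed $t$ and positive integers $a_1,\dots,a_n$. For any seed $s$, let $g=g(s)\in\mathbb Z^n$ be the $g$-vector, with respect to $s$, of the cluster monomial $\prod_i x_{i;t}^{a_i}$. It is the sum of the $g$-vectors of the $x_{i;t}$ with weights $a_i$. We use three standard properties.

* **(G1)** The $g$-vectors of $x_{1;t},\dots,x_{n;t}$ form a basis of $\mathbb Z^n$.
* **(G2)** When $s$ is mutated at $k$, we have $g'_k=-g_k$ and, for $j\ne k$,
$$g'_j=\begin{cases}g_j+[b_{kj}]_+\,g_k&\text{if }g_k\le0,\\ g_j+[b_{jk}]_+\,g_k&\text{if }g_k\ge0.\end{cases}$$
* **(G3)** If all entries of $g(s)$ are nonnegative, then $s=t$.

All three are contained in [DWZ, Theorem 1.7], which proves the conjectures of [FZ4] listed there as 1.1–1.6. Property (G1) is 1.4. Property (G2) is 1.6, which passes to cluster monomials by the sign-coherence 1.3. Property (G3) is the case of 1.5, the separation of cluster monomials by $g$-vectors, in which one monomial belongs to $s$.

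A *position* is a pair $(s,J)$ of a seed and a subset $J\subset\{1,\dots,n\}$. We allow two moves.

* **Discard:** remove a vertex from $J$.
* **Reflect:** mutate $s$ at a sink or source of the full subquiver $Q_s|_J$.

For example, the middle vertex of $1\to2\to3$ can be reflected once vertex $1$ has been discarded.

**Lemma 2.** *Let $Q_{t_0}$ be an orientation of a diagram $\Delta$ of type $A,D,E,\widetilde D$ or $\widetilde E$. For every seed $t$, some sequence of moves leads from $(t_0,\{1,\dots,n\})$ to $(t,\varnothing)$.*

*Proof.* Within $J$, a reflection only reverses arrows. So $Q_s|_J$ is always an orientation of the forest $\Delta|_J$. It has a sink and a source whenever $J\neq\varnothing$.

Let $R_J$ be the set of positive real roots of $\Delta|_J$, with simple roots $\alpha_j$ for $j\in J$. The simple reflection $r_k$ is given by
$$r_k\alpha_k=-\alpha_k,\qquad r_k\alpha_j=\alpha_j+|b_{kj}|\alpha_k\quad(j\ne k),$$
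and it permutes $R_J\setminus\{\alpha_k\}$. The set $R_J$ is finite unless $\Delta$ is affine and $J$ contains every vertex. In that case it lies in finitely many progressions $\alpha+\mathbb N\delta$, where $\delta$ is the null root [Kac, Lemma 3.7 and Proposition 6.3].

View $g$, and each row $b_f$ of the exchange matrix, as linear forms on the root lattice of $\Delta|_J$:
$$g(\alpha_j)=g_j,\qquad b_f(\alpha_j)=b_{fj}.$$
Put $N=\{\alpha\in R_J:g(\alpha)<0\}$. Call a position *good* if $N$ is finite and every $f\notin J$ satisfies
$$g_f\ge0\qquad\text{and}\qquad b_f\ge0\ \text{ on }N.$$

*From a good position we can reach $(t,\varnothing)$.* If $J\ne\varnothing$, pick a source $k$ of $Q_s|_J$. Thus $b_{kj}\ge0$ for all $j\in J$.

If $g_k\ge0$, discard $k$. The set $N$ can only shrink, and $b_k$ is nonnegative on all of $R_J$. So the new position is good.

If $g_k<0$, reflect at $k$. Here $\alpha_k\in N$, so $b_{fk}\ge0$ for every $f\notin J$. By (G2), each such $g_f$ is unchanged. By (G2) and (4), the new linear forms are
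$$g'=g\circ r_k,\qquad b'_f=b_f\circ r_k\quad(f\notin J).$$
Therefore $N'=r_k(N\setminus\{\alpha_k\})$, and the new position is good.

In both cases $|J|+|N|$ decreases. So we arrive at a good position with $J=\varnothing$. There all entries of $g$ are nonnegative, and $s=t$ by (G3).

*We can reach a good position.* If $\Delta$ has finite type, the initial position is good. If $\Delta$ is affine, use (G1) to choose the $a_i$ so that initially $g(\delta)\ne0$. If $g(\delta)>0$, then $N$ is finite, and again the initial position is good.

If $g(\delta)<0$, then the set $P=\{\alpha\in R_J:g(\alpha)>0\}$ is finite. Reflect repeatedly at sinks. At a sink $k$ with $g_k>0$, (G2) gives $g'=g\circ r_k$, so $P'=r_k(P\setminus\{\alpha_k\})$ has one element fewer. Hence we eventually meet a sink $k$ with $g_k\le0$.

Reflect there, so that $k$ becomes a source with $g_k\ge0$. Then discard $k$. Now $R_J$ is finite and $b_k\ge0$ on it, so the position is good. ∎

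## 4. Proof of the theorem

### The dictionary between fillings and seeds

Let $X$ be the moduli space of decorated microlocal rank-one sheaves for $\Lambda_\beta$, with one marked point on each component [CW]. One can equally use the augmentation variety, as in [CG]. We quote three facts.

**(A) Charts.** The ring $\mathbb C[X]$ is a cluster algebra whose initial seed $t_0$ has mutable quiver $Q_\beta$ [GSW, CW]. Each seed $t$ defines an open torus $T_t\subset X$, and distinct seeds define distinct tori [GSW, Theorem A.12]. Each filling $L$ defines an open torus $T(L)\subset X$, which is invariant under exact Lagrangian isotopy relative to the boundary [EHK, JT, CW].

A filling $L$ with a basis $e_1,\dots,e_n$ of $H_1(L)$ *realizes* the seed $t$ if:

* $T(L)=T_t$;
* the exchange matrix of $t$ is $b_{ij}=e_i\cdot e_j$;
* the $Y$-variables of $t$ are the microlocal monodromies $y^{e_j}$, and its mutable cluster variables are the microlocal merodromies along relative cycles dual to the $e_j$.

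**(B) The initial filling.** The link $\Lambda_\beta$ has a filling $L_0$ with a disk system $D_1,\dots,D_n$ whose quiver is $Q_\beta$. With the basis $e_j=[\partial D_j]$, it realizes $t_0$.

This filling is the conjugate surface of the plabic fence of $\beta$ [STWZ], and the disks come from the faces of the fence. See [CW, Theorem 1.1], and [CG, §§3–4] for the curve configuration.

**(C) One surgery is one mutation.** Suppose $(L,e)$ realizes $s$, and $D$ is a compressing disk with $[\partial D]=e_k$. Let $L'$, $F$ and $\sigma$ be as in §2. Then $L'$ realizes $\mu_ks$ with the basis
$$e'_k=-F_*e_k,\qquad e'_j=F_*\big(e_j+[\sigma b_{kj}]_+\,e_k\big)\quad(j\ne k). \tag{5}$$

This is the wall-crossing formula for disk surgery. See [STW, Theorem 1.9] for monodromies, and [CW, Propositions 4.31 and 4.33] for merodromies. It is a local computation near $D$, and [CG] applies it to iterated surgeries as we do. In [CG] every $e_j$ bounds a disk, but the disks other than $D$ serve only to name those classes and do not enter the computation.

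*On the sign in (5).* There are two standard identifications $H_1(L)\cong H_1(L')$, differing by a Dehn twist along $\gamma=\partial D$. The sign $\sigma$ records which of them is $F_*$. On monodromies, (C) reads
$$y'^{\,F_*\eta}=y^\eta\,(1+y^{\sigma\gamma})^{\eta\cdot\gamma},$$
where $\sigma\gamma$ is the $\theta$-circle. One can check this convention against Auroux's computation [Aur] for the fibration $z_1z_2$. The side of $\ell$ containing $0$ carries two classes of holomorphic sections, on which $z_1$ has no zero and one zero respectively. The second boundary class is the first plus the $\theta$-circle. Since $F$ preserves $\arg z_1$, it matches the first class with the unique class on the corresponding side of $\varphi(\ell)$.

### The induction

Fix a seed $t$ and take the sequence of moves given by Lemma 2. We claim that at each position $(s,J)$ in this sequence there exist

* a filling $(L,e)$ realizing $s$, and
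* a disk system $(D_j)_{j\in J}$ on $L$, with quiver $Q_s|_J$ and with $[\partial D_j]=e_j$.

At the initial position this is (B). When a vertex is discarded, we forget its disk.

When we reflect at $k$, that vertex is a sink or source of the quiver of the disk system. Lemma 1 gives a filling $L'$ with a disk system whose quiver is $Q_{\mu_ks}|_J$. By (C), the pair $(L',e')$ realizes $\mu_ks$. The choice of $\sigma$ in Lemma 1 gives $\sigma b_{kj}\le0$ for all $j\in J$. So (5) yields
$$e'_k=-F_*e_k=[\partial D'_k],\qquad e'_j=F_*e_j=[\partial D'_j]\quad(j\in J\setminus\{k\}).$$
This proves the claim.

At the last position we obtain a filling $L_t$ realizing $t$. Suppose fillings realizing $t$ and $t'$ are exact Lagrangian isotopic relative to the boundary. Then $T_t=T_{t'}$, and hence $t=t'$, by (A).

Finally, frozen variables do not affect the count. The number of seeds depends only on the diagram in finite type, and is countably infinite otherwise [FZ2]. ∎

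**Remark.** The argument discards disks, so it does not give the complete compressing systems of [CG]. Nor does it reach all seeds for an arbitrary positive braid. The separate results of [ABL] on Legendrian loops and symmetric fillings are not treated here.
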